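\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Lat}{\mathsf{Lat}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\J}{\mathbf J}
\newcommand{\sing}{\mathsf s}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the Spectral Analysis of Riemann--Liouville Operators in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
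\maketitle

\begin{abstract}
Let $\J=(J_1^{\alpha_1},\dots,J_n^{\alpha_n})$ be the tuple of partial Riemann--Liouville operators. We solve Gelfand's problem on cyclic vectors for $\J$ on $L_p([0,1]^n)$, for every $n$. A function is cyclic if and only if its support contains the origin and the zero set of its Laplace transform has no essential component. For $n=2$, a component is essential exactly when $\min(\re z_1,\re z_2)$ has a positive harmonic minorant on it. More generally, we describe the invariant subspace of $L_{p,\mathrm{loc}}(\R_+^n)$ generated by any function with a Laplace transform: it is determined by a convex set and by the essential part of the zero divisor. We also describe all cyclic subspaces of $\J$ and of direct sums of its positive multiples. For a smooth function that is not flat at the origin, the criterion reduces to a condition on one homogeneous polynomial.
\end{abstract}

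\section{Introduction}

Consider on $L_p[0,1]$, $1\le p<\infty$, the Riemann--Liouville operators
\[
(J^\alpha f)(x)=\int_0^x\frac{(x-t)^{\alpha-1}}{\Gamma(\alpha)}f(t)\,dt,\qquad \alpha>0 .
\]
In 1938 I.~Gelfand \cite{Ge} posed the problem of finding the cyclic vectors of $J=J^1$. By results of S.~Agmon \cite{Ag}, M.~Brodskii \cite{Br} and W.~Donoghue \cite{Do}, the invariant subspace generated by $f$ depends only on $\min\supp f$. In particular,
\begin{equation}\label{eps}
f\text{ is cyclic for }J^\alpha\iff 0\in\supp f .
\end{equation}
The right-hand side is known as the $\eps$-condition. This result is equivalent to the Titchmarsh convolution theorem \cite{Ka}, and D.~Sarason \cite{Sa} derived it from Beurling's theorem.

M.~Malamud \cite{Ma} extended the theory to the direct sums $\bigoplus\lambda_iJ^\alpha$. He found their cyclic subspaces by applying the $\eps$-condition to $*$-determinants, that is, determinants formed with the convolution product. I.~Domanov and M.~Malamud \cite{DM} completed this analysis and carried it over to Sobolev spaces. These works concern vector functions of one variable.

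Now let $J_j^{\alpha_j}$ act in the variable $t_j$ of a function $f(t_1,\dots,t_n)$, and let $\J=(J_1^{\alpha_1},\dots,J_n^{\alpha_n})$. The invariant subspaces of $\J$ in $L_1([0,1]^n)$ are the closed ideals of the Volterra convolution algebra of the cube. For $n\ge2$ the equivalence \eqref{eps} is false. For instance, every function in the subspace generated by $t_1-t_2$ has zero integral over almost every segment $t_1+t_2=c<1$. On the other hand, we shall see that $(t_1-t_2)^2$ and $t_1-it_2$ are cyclic, and that a smooth function which is positive in the open square need not be.

The global form of Titchmarsh's theorem was extended to several variables by J.-L.~Lions \cite{Li}, but it gives no cyclicity criterion on the cube. Closed ideals of convolution algebras in several variables were studied by E.~Strouse \cite{St}, and the single operator $J_1J_2$ by A.~Atzmon and H.~Manos \cite{AM}. H.~Hedenmalm \cite{He} investigated Levin's problem on cyclic vectors for the norm of $L_1(\R_+^2)$. In that problem every zero of the Laplace transform is an obstruction. On the cube some zeros are harmless and others are not, and the main task is to tell them apart. As far as we know, this has not been done for any $n\ge2$.

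To state the answer, let
\[
\hat f(z)=\int_{\R_+^n}f(t)e^{-t\cdot z}\,dt,\qquad z\in\Omega=\{z\in\C^n:\re z_j>0,\ 1\le j\le n\},
\]
and let $Z_f$ be the zero set of $\hat f$ in $\Omega$. Call a holomorphic map $\phi$ of the unit disc into $\Omega$ a \emph{singular disc} if $e^{-\phi_1},\dots,e^{-\phi_n}$ have a nonconstant common inner divisor. Call an irreducible component of $Z_f$ \emph{essential} if it contains a singular disc. For $n=2$ this means that $\min(\re z_1,\re z_2)$ has a positive harmonic minorant on the component (Proposition \ref{curves}).

Let $[f]$ be the invariant subspace of $L_{p,\mathrm{loc}}(\R_+^n)$ generated by $f$, and let $K_f$ be the closed convex hull of $\supp f+\R_+^n$. The main result, Theorem \ref{main}, states that
\begin{equation}\label{intro1}
g\in[f]\iff
\begin{cases}
\supp g\subset K_f,\\
\ord_Y\hat g\ge\ord_Y\hat f\ \text{ for each essential component $Y$ of $Z_f$.}
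\end{cases}
\end{equation}
For $n=1$ the second condition is empty, and \eqref{intro1} is the classical theorem. For every $n$ we obtain the solution of Gelfand's problem (Theorem \ref{cyclic}):
\begin{equation}\label{intro2}
f\text{ is cyclic in }L_p([0,1]^n)\iff 0\in\supp f\text{ and $Z_f$ has no essential component.}
\end{equation}
By duality, \eqref{intro2} also describes the zero divisors for convolution on the cube. If $f$ is smooth and has finite order $d$ at the origin, the criterion becomes (Theorem \ref{smooth})
\begin{equation}\label{intro3}
f\text{ is cyclic}\iff\sum_{|\beta|=d}\partial^\beta f(0)\,a^\beta\ne0\quad\text{for all }a\in(0,\infty)^n .
\end{equation}

For arbitrary invariant subspaces we prove a Nullstellensatz (Theorem \ref{null}). Each proper invariant subspace lies in a proper one defined by a singular disc and an inner function. This gives all cyclic subspaces of $\J$, and the $*$-determinant criterion of \cite{Ma,DM} then extends to several variables (Theorem \ref{sums}). We do not parametrize the whole lattice $\Lat\J$; see Remark \ref{limit}.

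Section \ref{S2} contains elementary facts on $\J$ and on singular discs, and the theorems that we quote. Section \ref{S3} has two parts. We first reduce the problem to divisibility by inner functions along analytic discs, using plurisubharmonic envelopes and $L_2$ estimates. We then show that a disc which obstructs divisibility can be replaced by a singular disc lying in the zero set. The results announced above are proved in Section \ref{S4}.

\subsection{Notations and agreements}
\begin{enumerate}
\item $1\le p<\infty$ and $\alpha_1,\dots,\alpha_n>0$ are fixed. Subspaces are closed.
\item $\R_+=[0,\infty)$, $Q_L=[0,L]^n$, and $|t|_1=t_1+\dots+t_n$. Functions on $Q_L$ or $\R_+^n$ are extended by zero. In $L_p(Q_L)$, convolutions are restricted to $Q_L$.
\item $L_{p,\mathrm{loc}}=L_{p,\mathrm{loc}}(\R_+^n)$ carries the seminorms of the spaces $L_p(Q_L)$, and $\mathcal L_p=L_1(\R_+^n)\cap L_{p,\mathrm{loc}}$.
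\item $e_k(t)=\prod_j t_j^{k-1}/(k-1)!$, so that $\hat e_k(z)=(z_1\cdots z_n)^{-k}$.
\item $\rho(z)=\min_j\re z_j$, $\Omega_c=\{\rho>c\}$, and $\Omega=\Omega_0$.
\item $\D$ is the unit disc, $m$ is the normalized arc length on $\T=\partial\D$, and $\mathcal P[\sigma]$ is the Poisson integral of $\sigma$.
\item $\mathcal O_z$ is the ring of germs of holomorphic functions at $z$, and $\ord_Y$ is the order of vanishing along an irreducible hypersurface $Y$. We write psh for plurisubharmonic.
\item $dV$ is the Lebesgue measure, $d\mu_0=(1+|z|^2)^{-n-1}dV$, and $d\mu=(1+|z|^2)^{-n-3}dV$. The space of holomorphic functions in $L_2(\Omega,\mu)$ is denoted by $\mathcal A$.
\end{enumerate}

\section{Preliminaries}\label{S2}

\subsection{Invariant subspaces and convolutions}

\begin{lemma}\label{conv}
\begin{itemize}
\item[(i)] A subspace $E\subset L_p(Q_L)$ belongs to $\Lat\J$ if and only if $r*E\subset E$ for all $r\in L_1(Q_L)$.
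\item[(ii)] If $E\in\Lat\J$, $g\in L_p(Q_L)$ and $e_k*g\in E$ for some $k$, then $g\in E$. In particular, every $e_k$ is cyclic.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For integers $k_j\ge1$, the operator $\prod_jJ_j^{k_j\alpha_j}$ is the convolution with a multiple of $\prod_jt_j^{k_j\alpha_j-1}$. These kernels span $L_1(Q_L)$, by the substitution $s_j=t_j^{\alpha_j}$ and the Weierstrass theorem. Young's inequality now gives necessity. Conversely, $J_j^{\alpha_j}h=\lim_l(J_j^{\alpha_j}r_l)*h$ for an approximate identity $\{r_l\}$.

(ii) The set $e_k*L_1(Q_L)$ contains all monomials whose exponents are at least $k$, so it is dense. Hence $r*g\in E$ for all $r\in L_1(Q_L)$. Let $r$ run through an approximate identity.
\end{proof}

Thus $g\in[f]$ if and only if, for every $L$, the function $g$ is a limit in $L_p(Q_L)$ of functions $r*f$ with $r\in L_1(Q_L)$. Multiplication by $e^{c|t|_1}$ respects convolutions, so it maps $[f]$ onto $[e^{c|t|_1}f]$. Consequently, results for $\mathcal L_p$ apply to all functions that fall into $\mathcal L_p$ after such a multiplication. We also note that
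\begin{equation}\label{tail}
h\in L_1(\R_+^n),\ h|_{Q_L}=0\quad\Longrightarrow\quad \hat h=\sum_je^{-Lz_j}\hat h_j\ \text{ with } h_j\in L_1(\R_+^n).
\end{equation}

\begin{lemma}\label{inv}
Let $E\subset L_p(Q_L)$ belong to $\Lat\J$, and let $g\in\mathcal L_p$. Suppose that $\hat g$ is a limit in $\mathcal A$ of finite sums
\[
\sum_k\hat f_kq_k+\sum_je^{-Lz_j}q_j',\qquad q_k,q_j'\in\mathcal A,\quad f_k\in\mathcal L_p,\quad f_k|_{Q_L}\in E .
\]
Then $g|_{Q_L}\in E$.
\end{lemma}
\begin{proof}
The mean value inequality gives $|q(z)|\le C\|q\|_{\mathcal A}(1+|z|)^{n+3}$ for $\rho(z)\ge1$. Hence
\[
(Tq)(t)=\frac1{(2\pi i)^n}\int_{\re z=(1,\dots,1)}\frac{q(z)e^{t\cdot z}}{(z_1\cdots z_n)^{n+5}}\,dz
\]
is continuous on $\R^n$, and $T:\mathcal A\to C(Q_L)$ is bounded. Moving the contour to the right shows that $Tq=0$ outside $\R_+^n$. Therefore $T(e^{-Lz_j}q)=0$ on $Q_L$. By Fubini's theorem, $T(\hat fq)=f*Tq$, and $T1=e_{n+5}$. So $T$ maps the given sums into $E$, and $T\hat g=e_{n+5}*g\in E$. Apply Lemma \ref{conv}(ii).
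\end{proof}

\subsection{Singular discs}

An inner function $S$ divides $F\in H^\infty$ if and only if $|F|\le C|S|$ for some $C$, and then $|F|\le\|F\|_\infty|S|$. A nonnegative superharmonic function $A\not\equiv\infty$ on $\D$ is the sum of a Poisson integral $\mathcal P[\nu]$ and a Green potential. We write $\sing(A)$ for the singular part of $\nu$. The map $\sing$ is additive and monotone, it vanishes on potentials, and $A\ge\mathcal P[\sing(A)]$.

Following Parreau \cite{Pa}, call a positive harmonic function $k$ on a Riemann surface \emph{singular} if every bounded harmonic function $b$ with $0\le b\le k$ is zero. On $\D$ these are the functions $u=-\log|S|$, where $S$ is a nonconstant singular inner function. Passing to the least harmonic majorant of $s^+$, we see that for such $u$
\begin{equation}\label{sub}
s\text{ subharmonic on }\D,\quad s\le\min(u,C)\quad\Longrightarrow\quad s\le0 .
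\end{equation}

\begin{definition}
A holomorphic map $\phi:\D\to\Omega_c$ is a \emph{singular disc} if the bounded functions $e^{-\phi_1},\dots,e^{-\phi_n}$ have a nonconstant common inner divisor. An irreducible analytic set in $\Omega_c$ is \emph{essential} if it contains the image of a singular disc.
\end{definition}

\begin{lemma}\label{surf}
Let $Y$ be a connected noncompact Riemann surface and $\Phi:Y\to\Omega_c$ a holomorphic map. Let $k$ be a positive harmonic function on $Y$ with $k\le C_1\,\rho\circ\Phi+C_2$, where $C_1>0$. Then $\Phi(Y)$ contains a singular disc in each of the following cases:
\begin{itemize}
\item[(i)] $k$ is singular;
\item[(ii)] $c=0$, and $k(y_l)\to0$ whenever $y_l$ leaves every compact subset of $Y$ while $\Phi(y_l)$ stays bounded.
\end{itemize}
Moreover, the image of any singular disc contains a singular disc lying in $\Omega_{c'}$, however large $c'$ is.
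\end{lemma}
\begin{proof}
(i) Since $k$ is not constant, there is a universal covering $\varpi:\D\to Y$. The greatest harmonic minorant of $\min(k\circ\varpi,1)$ is invariant under deck transformations. It descends to $Y$ and is therefore zero. Thus $k\circ\varpi$ is singular. The inner function with modulus $\exp(-k\circ\varpi/C_1)$ divides every $\exp(-\Phi_j\circ\varpi)$.

(ii) Let $b$ be bounded and harmonic, with $0\le b\le k$. We have $\re\sqrt s\ge(|s|/2)^{1/2}$ for $\re s>0$. Hence the maximum principle gives $b\le\eps\sum_j\re\sqrt{\Phi_j}$ for every $\eps>0$. So $k$ is singular, and (i) applies.

For the last assertion, let $S$ be a nonconstant common inner divisor for $\phi:\D\to\Omega_c$, and let $c'>c$. Then $u=-\log|S|\le\rho\circ\phi-c$. Take a component $U$ of $\{u>c'-c\}$, and put $k=u-(c'-c)$ on $U$. A bounded harmonic function $b$ with $0\le b\le k$, extended by zero, is subharmonic on $\D$. It vanishes by \eqref{sub}. Apply (i) to $\phi|_U$.
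\end{proof}

\begin{proposition}\label{curves}
Let $Y$ be an irreducible analytic curve in $\Omega$, and let $\Phi:\widetilde Y\to Y$ be its normalization. Then $Y$ is essential if and only if $\rho\circ\Phi$ has a positive harmonic minorant on $\widetilde Y$.
\end{proposition}
\begin{proof}
The map $\Phi:\widetilde Y\to\Omega$ is proper, so a positive harmonic minorant satisfies Lemma \ref{surf}(ii).

If there is no such minorant, the superharmonic function $\rho\circ\Phi$ is a Green potential. Suppose that $Y$ contains a singular disc. The disc is not constant, so it has the form $\Phi\circ\gamma$, and $u\le\rho\circ\Phi\circ\gamma$ for some singular $u$. Write $\rho\circ\Phi=W_1+W_2$, where $W_1$ is the potential of a compactly supported measure and $W_2$ is a potential with $W_2(\gamma(0))<u(0)$. Being locally bounded, $W_1$ is bounded. Now \eqref{sub}, applied to $u-W_2\circ\gamma$, gives a contradiction.
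\end{proof}

\begin{lemma}\label{dir}
Every singular disc in $\Omega$ contains points $z^{(l)}$ such that $|z_1^{(l)}|\to\infty$ and $z^{(l)}/z_1^{(l)}\to a$ for some $a\in(0,\infty)^n$.
\end{lemma}
\begin{proof}
Write $\re\phi_j=\mathcal P[\nu_j]$ and $\nu=\sum_j\nu_j$. There is a singular measure $\sigma\ne0$ with $\sigma\le\nu_j$ for all $j$. Put $K\nu(\zeta)=\int(1-\bar\xi\zeta)^{-1}d\nu(\xi)$, so that $\phi_j=2K\nu_j+\mathrm{const}$. Poltoratski's theorem \cite{Po} states that $K\nu_j/K\nu\to d\nu_j/d\nu$ radially, almost everywhere with respect to the singular part of $\nu$. At $\sigma$-almost every point these limits are positive and $|K\nu|\to\infty$. Take $z^{(l)}$ on the image of such a radius.
\end{proof}

\subsection{Results from several complex variables}

In (H), (S) and (OT), $D$ is a pseudoconvex domain and $\varphi$ is psh in $D$.
\begin{itemize}
\item[(H)] \cite[Theorem 4.4.2]{Ho1}. If $a$ is a $\bar\partial$-closed $(0,1)$-form with $\int_D|a|^2e^{-\varphi}dV<\infty$, then $\bar\partial U=a$ has a solution with
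\[
\int_D|U|^2e^{-\varphi}(1+|z|^2)^{-2}dV\le\int_D|a|^2e^{-\varphi}dV .
\]
\item[(S)] \cite{Sk}. Let $D\subset\C^n$, let $G=(G_1,\dots,G_N)$ be bounded and holomorphic with $N>n$, and let $\eps>0$. If $H$ is holomorphic and $\int_D|H|^2|G|^{-2(n+1+\eps)}e^{-\varphi}dV<\infty$, then $H=\sum G_kq_k$ with holomorphic $q_k\in L_2(D,e^{-\varphi}dV)$.
\item[(OT)] \cite{OT}; see \cite[Theorem 1]{Bl} for this form. Suppose that the last coordinate $w$ is bounded on $D$. Then every holomorphic function on $D\cap\{w=0\}$ that is square integrable with the weight $e^{-\varphi}$ extends to a holomorphic function on $D$ with the same property.
\item[(BT)] \cite{BT}, \cite[Chapters 3, 4]{Kl}. A psh function $v$ is \emph{maximal} if, on every relatively compact open set, it majorizes each psh function that it majorizes on the boundary. A locally bounded psh function $v$ is maximal if and only if $(dd^cv)^n=0$. If locally bounded psh functions $v_N$ increase almost everywhere to a psh function $v$, then $(dd^cv_N)^n\to(dd^cv)^n$.
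\end{itemize}

\section{Division along analytic discs}\label{S3}

\subsection{Construction of discs}

By a \emph{closed disc} we mean a polynomial map $\phi$ with $\phi(\overline\D)\subset\Omega$. The first lemma is a form of Poletsky's theorem \cite{Pol}. Its proof follows the method of Bu and Schachermayer \cite{BS}.

\begin{lemma}\label{pol}
Let $w$ be upper semicontinuous on $\Omega$, and suppose that its largest psh minorant $\underline w$ is locally bounded. Given a closed disc $\phi$, $r<1$ and $\eps>0$, there is a closed disc $\tilde\phi$ such that
\[
\tilde\phi(0)=\phi(0),\qquad|\tilde\phi-\phi|<\eps\text{ on }r\overline\D,\qquad
\int_\T w\circ\tilde\phi\,dm<\int_\T\underline w\circ\phi\,dm+\eps .
\]
\end{lemma}
\begin{proof}
Put $w'(z)=\inf\int_\T w(z+\lambda b)\,dm(\lambda)$, the infimum being taken over all $b$ with $z+\overline\D b\subset\Omega$. Then $w'$ is upper semicontinuous and $\underline w\le w'\le w$. The iterates $w',w'',\dots$ decrease to a psh function, which must be $\underline w$. By monotone convergence and induction, it suffices to prove the lemma with $w'$ in place of $\underline w$.

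Choose a continuous $\kappa>w'\circ\phi$ on $\T$ with $\int\kappa\,dm<\int w'\circ\phi\,dm+\eps$. For each $\xi_0\in\T$ there is a vector $b$ such that, for $\xi$ near $\xi_0$,
\[
\phi(\xi)+\overline\D b\subset\Omega,\qquad\int_\T w(\phi(\xi)+\lambda b)\,dm(\lambda)<\kappa(\xi).
\]
By compactness there is a step function $b(\xi)$ such that the sets $\phi(\xi)+\overline\D b(\xi)$ lie in a fixed compact subset of $\Omega$ and
\[
\iint w(\phi(\xi)+\lambda b(\xi))\,dm(\lambda)\,dm(\xi)<\int\kappa\,dm .
\]
We make three changes that preserve these properties. First, replace $w$ by a continuous majorant. Next, multiply $b$ by a continuous cut-off function vanishing near its jumps. Finally, approximate the result uniformly by a trigonometric polynomial, still denoted by $b$.

For large $l$, the map $\tilde\phi(\zeta)=\phi(\zeta)+\zeta^lb(\zeta)$ is a polynomial, equals $\phi(0)$ at $0$, and is close to $\phi$ on $r\overline\D$. It maps $\T$, and hence $\overline\D$, into the convex set $\Omega$. The curves $(\xi,\xi^l)$ become equidistributed in $\T^2$, so $\int w\circ\tilde\phi\,dm$ tends to the double integral above.
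\end{proof}

Let $R>0$, and let $h,G_1,G_2,\dots$ be holomorphic functions in $\Omega$ of modulus at most $1$. Consider the following condition.
\begin{itemize}
\item[$(D_R)$] For every holomorphic $\phi:\D\to\Omega$, each inner function that divides all $e^{-R\phi_j}$ and all $G_k\circ\phi$ also divides $h\circ\phi$.
\end{itemize}
Put
\[
\psi_N=\max(-R\rho,\log|G_1|,\dots,\log|G_N|),\qquad\psi=\sup_N\psi_N .
\]
These functions are psh and continuous; for $\psi$ this follows from the local equicontinuity of $\{G_k\}$. Let $v_N$ be the largest psh minorant of $\min(\psi_N+N,0)$. The sequence $v_N$ increases. Let $v$ be the upper semicontinuous regularization of its limit. Then $v_N\to v$ almost everywhere, and
\begin{equation}\label{vN}
-R\rho\le\psi_N\le v_N\le\psi_N+N,\qquad \psi\le v\le0 .
\end{equation}
The function $v$ is a variant of the residual function studied by Rashkovskii \cite{Ra}.

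\begin{proposition}\label{disc}
Condition $(D_R)$ implies that $\log|h|\le v$ in $\Omega$.
\end{proposition}
\begin{proof}
On the open set $\{\rho<N/R\}$ the obstacle $\min(\psi_N+N,0)$ is zero. A psh function bounded by $v_N$ on the boundary of a relatively compact subset of this set is nonpositive there. Its maximum with $v_N$, continued by $v_N$, is thus again a psh minorant of the obstacle. Hence $v_N$ is maximal on $\{\rho<N/R\}$. By (BT), $v$ is maximal in $\Omega$.

Let $w_k=0$ on the compact set $\{\rho\ge1/k,\ |z|\le k\}$, and let $w_k=v$ elsewhere. Then $w_k$ is upper semicontinuous. Since $v$ is maximal, the largest psh minorant of $w_k$ is $v$.

Fix $z_0\in\Omega$ and $\eps>0$. Starting from $\phi_0\equiv z_0$, we use Lemma \ref{pol} to choose closed discs $\phi_k$ with $\phi_k(0)=z_0$ and
\[
\int w_k\circ\phi_k\,dm<\int v\circ\phi_{k-1}\,dm+2^{-k}\eps .
\]
(In this proof the index $k$ numbers the discs.) As $v\le w_k$, it follows that $\int w_k\circ\phi_k\,dm<v(z_0)+\eps$.

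Let $I_k=\{\xi\in\T:|\phi_k(\xi)|>k\}$. The pluriharmonic function $\sqrt2\sum_j\re\sqrt{z_j}$ majorizes $|z|^{1/2}$, so $m(I_k)\le Ck^{-1/2}$, where $C$ depends only on $z_0$. By \eqref{vN}, we have $w_k\circ\phi_k\ge-R/k$ outside $I_k$, and $w_k\circ\phi_k\ge\psi\circ\phi_k$ on $I_k$. Hence we can choose $r_k\in(1-1/k,1)$, larger than the preceding radii, such that
\begin{equation}\label{mass}
\int_{I_k}\psi(\phi(r_k\xi))\,dm(\xi)<v(z_0)+\eps+R/k
\end{equation}
for every continuous $\phi$ sufficiently close to $\phi_k$ on $r_k\overline\D$.

At each step, Lemma \ref{pol} lets us take $\phi_{k+1}$ as close to $\phi_k$ on $r_k\overline\D$ as we wish. So we may arrange that $\phi_k$ converges locally uniformly to a map $\phi$ satisfying \eqref{mass} for all $k$. Since $\phi(0)=z_0$, the minimum principle gives $\phi(\D)\subset\Omega$.

Write $-\psi\circ\phi=\mathcal P[\sigma]+\mathcal P[\omega\,dm]+W$, where $\sigma$ is singular, $\omega\in L_1(\T)$, and $W$ is a potential. As $r\to1$, the restrictions of the last two terms to the circle of radius $r$ converge in $L_1(\T)$. Their integrals over $I_k$ at the radius $r_k$ therefore tend to zero. Now \eqref{mass} gives $\sigma(\T)\ge-v(z_0)-\eps$.

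The inner function $S$ with $|S|=e^{-\mathcal P[\sigma]}$ satisfies $e^{\psi\circ\phi}\le|S|$. By $(D_R)$ it divides $h\circ\phi$. Thus $\log|h(z_0)|\le-\sigma(\T)\le v(z_0)+\eps$.
\end{proof}

\subsection{Approximation and division}

For $\delta>0$ we consider functions $\chi\in C_c^\infty(\C^n)$ with $0\le\chi\le1$, and psh functions $\theta\le0$ on $\Omega$, such that
\begin{equation}\label{cut}
\int_\Omega|1-\chi|^2d\mu_0<\delta^2,\qquad
\int_\Omega|\bar\partial\chi|^2e^{-\theta}d\mu_0<\delta^2,\qquad
\int_{\Omega\cap\supp\chi}e^{-\theta}dV<\infty .
\end{equation}
The measure $\mu_0$ is finite. So for each $\delta$, a large dilate of a standard cut-off function satisfies \eqref{cut} with $\theta=0$. Suppose that $\theta_0\le0$ is psh and that some positive power of $e^{-\theta_0}$ is integrable on $\Omega\cap\supp\chi$. By dominated convergence, the same $\chi$ satisfies \eqref{cut} with $\theta=\eps\theta_0$ for all small $\eps>0$.

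\begin{lemma}\label{appr}
Assume $(D_R)$ and \eqref{cut}, and let $\nu\ge1$ be an integer. Then there are $N\ge1$ and $H\in\mathcal A$ such that
\[
\|H-h^\nu\|_{\mathcal A}<2\delta,\qquad\int_\Omega|H|^2e^{-2\nu\psi_N-\theta}\,d\mu<\infty .
\]
\end{lemma}
\begin{proof}
By \eqref{vN}, the functions $v_N$ are uniformly bounded on $\Omega\cap\supp\chi$. Proposition \ref{disc} and dominated convergence show that, for large $N$,
\[
\int_\Omega|h^\nu\bar\partial\chi|^2e^{-2\nu v_N-\theta}d\mu_0<\delta^2 .
\]
Apply (H) with $\varphi=2\nu v_N+\theta+(n+1)\log(1+|z|^2)$. We obtain $U$ with $\bar\partial U=h^\nu\bar\partial\chi$ and $\int|U|^2e^{-2\nu v_N-\theta}d\mu<\delta^2$. Put $H=\chi h^\nu-U$. The first assertion holds because $v_N,\theta\le0$, and the second because $v_N\le\psi_N+N$.
\end{proof}

For a single generator we need a division theorem with almost no loss in the exponent. The next lemma is a weighted analogue of the summation formula for multiplier ideals \cite{Mu}. The idea of deriving division from extension goes back to Ohsawa \cite{Oh}.

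\begin{lemma}\label{div}
Let $F$ be holomorphic in $\Omega$ with $|F|\le1$. Let $L,\eps>0$, $R=nL/\eps$, and $\psi=\max(-R\rho,\log|F|)$. If $H$ is holomorphic and $\int_\Omega|H|^2e^{-2(1+\eps)\psi}d\mu<\infty$, then
\[
H=Fq_0+\sum_{j=1}^ne^{-Lz_j}q_j\qquad\text{with }q_0,\dots,q_n\in\mathcal A .
\]
\end{lemma}
\begin{proof}
Put $\gamma(z)=(F(z),e^{-Lz_1},\dots,e^{-Lz_n})$ and
\[
\Psi(w)=\log\max\bigl(|w_0|,|w_1|^{R/L},\dots,|w_n|^{R/L}\bigr),\qquad w\in\C^{n+1}.
\]
Then $\Psi\circ\gamma=\psi$. Apply (OT) $n+1$ times to extend $H$ from $\{w'=0\}$ to $\Omega\times(4\D)^{n+1}$, with the psh weight
\[
2(1+\eps)\Psi(w'+\gamma(z))+(n+3)\log(1+|z|^2).
\]
After the substitution $w=w'+\gamma(z)$, we obtain a holomorphic function $\widetilde H$ on $\Omega\times(3\D)^{n+1}$ such that
\[
\widetilde H(z,\gamma(z))=H(z),\qquad\iint|\widetilde H(z,w)|^2e^{-2(1+\eps)\Psi(w)}\,dV(w)\,d\mu(z)<\infty .
\]
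The set $\{\Psi<\log s\}$ has volume $\pi^{n+1}s^{2(1+\eps)}$. Hence $e^{-2(1+\eps)\Psi}$ is not integrable near $0$, and $\widetilde H(z,0)\equiv0$. It follows that $H=\sum_{j=0}^n\gamma_jq_j$, where
\[
q_j(z)=\int_0^1\frac{\partial\widetilde H}{\partial w_j}(z,s\gamma(z))\,ds .
\]
Cauchy's estimates give $|q_j(z)|^2\le C\int|\widetilde H(z,w)|^2dV(w)$. Since $\Psi$ is bounded above on $(3\D)^{n+1}$, we get $q_j\in\mathcal A$.
\end{proof}

In the rest of this section $f,g\in\mathcal L_p$, $f\ne0$, and
\begin{equation}\label{norm}
\int_{\R_+^n}(|f|+|g|)\,e^{3|t|_1}\,dt\le1 .
\end{equation}
Then $\hat f$ and $\hat g$ are holomorphic and bounded by $1$ in $\Omega_{-3}$.

\begin{proposition}\label{princ}
If $(D_R)$ holds for every $R>0$, with $h=\hat g$ and $G_k=\hat f$ for all $k$, then $g\in[f]$.
\end{proposition}
\begin{proof}
Fix $L$ and $\delta$, and choose $\chi$ satisfying \eqref{cut} with $\theta=0$. The function $\hat f\not\equiv0$ is holomorphic near the compact set $\overline\Omega\cap\supp\chi$, so a small negative power of $|\hat f|$ is integrable there. Hence \eqref{cut} holds with $\theta=2\eps\log|\hat f|$ for some $\eps>0$.

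Neither $\chi$ nor $\eps$ depends on $R$, so we may now take $R=nL/\eps$. Lemma \ref{appr} with $\nu=1$ gives $H$ with $\|H-\hat g\|_{\mathcal A}<2\delta$. Since $|\hat f|\le e^\psi$, this $H$ satisfies the hypothesis of Lemma \ref{div} with $F=\hat f$. As $\delta$ is arbitrary, Lemma \ref{inv} shows that $g|_{Q_L}$ lies in the invariant subspace generated by $f|_{Q_L}$. This holds for every $L$.
\end{proof}

\subsection{Moving a disc into the zero set}

Let $S$ be a nonconstant singular inner function, and let $u=-\log|S|$. Let $F(\zeta,\eta)$ be holomorphic in $\D\times2\D$, with $|F|\le1$ and $F(\cdot,0)\not\equiv0$. Put
\[
A_F(\zeta)=-\int_\T\log|F(\zeta,\xi)|\,dm(\xi),\qquad
B_F(\zeta)=-\int_\T\log|F(\zeta,\xi S(\zeta))|\,dm(\xi).
\]
Both functions are nonnegative and superharmonic, and both are at most $-\log|F(\cdot,0)|$. Let $W_F$ be the potential part of $B_F$.

\begin{lemma}\label{lift}
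Let $F$ and $G$ be two such functions. Consider the irreducible components of $\{F=0\}\cap\D^2$ on which $\zeta$ is not constant and along which $G$ vanishes to a lower order than $F$. Let $Y_i$ be their normalizations, and let $\pi,\eta:Y_i\to\D$ be the coordinate functions. If no $Y_i$ carries a singular harmonic function $k\le u\circ\pi$, then
\begin{equation}\label{liftineq}
B_F+A_G\le B_G+A_F+W_F .
\end{equation}
\end{lemma}
\begin{proof}
It is enough to consider points $\zeta$ with $F(\zeta,0)G(\zeta,0)\ne0$. By Jensen's formula,
\[
B_F(\zeta)-A_F(\zeta)=\sum_{|\eta|<1,\ F(\zeta,\eta)=0}\min\bigl(-\log|\eta|,\,u(\zeta)\bigr),
\]
and likewise for $G$. All zeros and fibres are counted with multiplicity. The components other than the $Y_i$ contribute at most $B_G-A_G$ to this sum. Let $m_i$ be the order of $F$ along $Y_i$, and define on $Y_i$
\begin{equation}\label{q}
q=\min(-\log|\eta|,\,u\circ\pi)=-\int_\T\log|\eta-\xi\,S\circ\pi|\,dm(\xi).
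\end{equation}
It remains to prove that
\begin{equation}\label{trace}
\sum_im_i\sum_{y\in Y_i,\ \pi(y)=\zeta}q(y)\le W_F(\zeta).
\end{equation}

We first show that the positive superharmonic function $q$ is a potential on $Y_i$. Let $k$ be its greatest harmonic minorant, and let $b$ be a bounded harmonic function with $0\le b\le k$. Put $b^*(\zeta)=\sup\{b(y):\pi(y)=\zeta\}$, with $b^*(\zeta)=0$ if the fibre is empty.

The map $(\pi,\eta):Y_i\to\D^2$ is proper, and $b\to0$ as $|\eta|\to1$. Hence $b^*$ is upper semicontinuous, and the supremum is attained whenever it is positive. Suppose that $b^*(\zeta)=b(y)>0$. In a suitable local coordinate $x$ at $y$ we have $\pi=\zeta+x^d$. The mean value property of $b$ then gives the submean inequality for $b^*$ at $\zeta$. At the zeros of $b^*$ that inequality is trivial. So $b^*$ is a bounded subharmonic minorant of $u$, and $b=0$ by \eqref{sub}. Thus $k$ is either singular or zero, and the hypothesis gives $k=0$.

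Consequently $q=\int\mathcal G_{Y_i}(\cdot,y')\,d\nu_i(y')$, where $\mathcal G$ denotes the Green function. By \eqref{q}, the measure $\nu_i$ is the average over $\xi\in\T$ of the zero divisors of $\eta-\xi\,S\circ\pi$ on $Y_i$. Similarly, the Riesz measure $\nu$ of $B_F$ is the average of the zero divisors of $F(\zeta,\xi S(\zeta))$ on $\D$. Both divisors count intersections with the graph $\eta=\xi S(\zeta)$. The intersection multiplicity of two curves can be computed on either of them, so
\[
\sum_im_i\,\pi_*\nu_i\le\nu .
\]
Finally, we use the Lindel\"of principle \cite{Hei}:
\[
\sum_{\pi(y)=\zeta}\mathcal G_{Y_i}(y,y')\le\mathcal G_\D(\zeta,\pi(y')).
\]
It holds because the right side is a positive superharmonic function of $y'$ and the left side is its potential part. Integrating against $m_i\,d\nu_i(y')$ and summing over $i$, we obtain \eqref{trace}.
\end{proof}

\begin{proposition}\label{key}
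Assume \eqref{norm}. Suppose that $\supp g\subset K_f$ and that the set
\[
Z=\{z\in\Omega_{-3}:\hat g\notin\hat f\,\mathcal O_z\}
\]
contains no singular disc. Then $(D_R)$ holds for every $R>0$, with $h=\hat g$ and $G_k=\hat f$.
\end{proposition}
\begin{proof}
Let $\phi:\D\to\Omega$ be holomorphic, and let $S$ be a nonconstant inner function dividing $\hat f\circ\phi$ and all $e^{-R\phi_j}$. Then $S$ is singular, and
\[
u=-\log|S|=\mathcal P[\sigma]\le R\,\rho\circ\phi .
\]
In particular, $\phi$ is a singular disc, so it is not contained in $Z$. Hence $\hat f\circ\phi\equiv0$ implies $\hat g\circ\phi\equiv0$. We may therefore assume that neither function vanishes identically.

\emph{Step 1.} For $b$ in the unit sphere of $\C^n$, put
\[
F_b(\zeta,\eta)=\hat f(\phi(\zeta)+\eta b),\qquad G_b(\zeta,\eta)=\hat g(\phi(\zeta)+\eta b).
\]
Let $Y_i$ be one of the surfaces in Lemma \ref{lift} for this pair. The map $\Phi=\phi\circ\pi+\eta b$ sends $Y_i$ into $Z$. Indeed, if $\hat f$ divided $\hat g$ near $\Phi(y)$, then $F_b$ would divide $G_b$ near $(\pi(y),\eta(y))$. Moreover, $u\circ\pi\le R\,\rho\circ\Phi+R$. By Lemma \ref{surf}(i), $Y_i$ carries no singular harmonic function $k\le u\circ\pi$.

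Thus \eqref{liftineq} holds for every $b$. We average it with respect to the normalized surface measure $db$. Let
\[
A_f=-\int\log|\hat f(\phi+b)|\,db,\qquad B_f=-\int\log|\hat f(\phi+Sb)|\,db,
\]
and define $A_g,B_g$ in the same way. These are the averages of $A_{F_b},B_{F_b},A_{G_b},B_{G_b}$. The average of the $W_{F_b}$ is the potential part of $B_f$. Therefore
\begin{equation}\label{sineq}
\sing(B_f)+\sing(A_g)\le\sing(B_g)+\sing(A_f).
\end{equation}

\emph{Step 2.} We claim that $\sing(A_f)\le\sing(A_g)$. Let $\tau=\sing(A_f)$, and let $\Theta$ be an inner function with $|\Theta|=e^{-\mathcal P[\tau]}$. Fix $0<\lambda<1$. The function $w\mapsto\log|\hat f(\phi(\zeta)+w)|$ is nonpositive and subharmonic near the closed unit ball. The Poisson kernel of the ball tends uniformly to $1$ as $w\to0$. Hence, for all $w$ in a neighbourhood of $0$ that does not depend on $\zeta$,
\[
\log|\hat f(\phi+w)|\le-\lambda A_f\le\lambda\log|\Theta| .
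\]
The map $w\mapsto\hat f(\phi+w)$ from $\Omega_{-3}$ to $H^\infty/\Theta^\lambda H^\infty$ is holomorphic and vanishes near $0$. So it vanishes identically. Taking $w=iy$, we see that the subspace
\[
I=\{r\in L_1(\R_+^n):\ \Theta^\lambda\text{ divides }\hat r\circ\phi\}
\]
contains $e^{-iy\cdot t}f$ for all $y\in\R^n$.

If $\omega\in L_\infty$ annihilates $I$, then the Fourier transform of $\omega f$ is zero, so $\omega f=0$. By the Hahn--Banach theorem, $I$ contains every integrable function carried by the set $\{f\ne0\}$. Let $r$ run through probability densities of this kind that concentrate at a point $t\in\supp f$. Each of them satisfies $|\hat r\circ\phi|\le|\Theta|^\lambda$. Passing to the limit and then letting $\lambda\to1$, we obtain
\[
t\cdot\re\phi\ge\mathcal P[\tau].
\]
The set of all $t$ with this property is closed, convex, and stable under adding elements of $\R_+^n$. So it contains $K_f$, and hence $\supp g$. By \eqref{norm}, $|\hat g(\phi+b)|\le|\Theta|$ for $|b|=1$. Thus $A_g\ge\mathcal P[\tau]$, which proves the claim.

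\emph{Step 3.} By the Schwarz lemma, $|\hat f(\phi+Sb)-\hat f(\phi)|\le2|S|$. So $S$ divides $\hat f(\phi+Sb)$. This gives $B_f\ge u$ and $\sing(B_f)\ge\sigma$. By \eqref{sineq} and Step 2, $\sing(B_g)\ge\sigma$. The submean inequality now yields
\[
-\log|\hat g\circ\phi|\ge B_g\ge\mathcal P[\sigma],
\]
that is, $S$ divides $\hat g\circ\phi$.
\end{proof}

\section{The tuple $\J$}\label{S4}

\subsection{Singly generated invariant subspaces}

\begin{theorem}\label{main}
Let $f,g\in\mathcal L_p$ and $f\ne0$. Then $g\in[f]$ if and only if the following conditions hold:
\begin{itemize}
\item[(i)] $\supp g\subset K_f$;
\item[(ii)] $\ord_Y\hat g\ge\ord_Y\hat f$ for every essential irreducible component $Y$ of $Z_f$.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Sufficiency.} The set $\{z\in\Omega:\hat g\notin\hat f\mathcal O_z\}$ is the union of those components of $Z_f$ along which $\hat g$ vanishes to a lower order than $\hat f$. A disc lying in a countable union of analytic sets lies in one of them. So, by (ii), this set contains no singular disc. Multiply $f$ and $g$ by $e^{-3|t|_1}$ and by a small constant. This translates $\Omega$ to $\Omega_{-3}$ and ensures \eqref{norm}. Propositions \ref{key} and \ref{princ} give $g\in[f]$.

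\emph{Necessity.} The functions supported in $K_f$ form an invariant subspace, which gives (i).

Let $Y$ be an essential component. By Lemma \ref{surf}, it contains a singular disc $\phi:\D\to\Omega_1$. Let $S$ be a nonconstant inner function dividing all $e^{-\phi_j}$. For $l\ge1$ consider the Banach algebra
\[
\mathcal R_l=H^\infty[w_1,\dots,w_n]/(w_1,\dots,w_n)^l ,
\]
which is a free $H^\infty$-module of finite rank. For $r\in L_1(\R_+^n)$, let $\jmath(r)\in\mathcal R_l$ be the truncated Taylor series of $\hat r(\phi+w)$ at $w=0$. The map $\jmath$ is a continuous algebra homomorphism. By \eqref{tail}, $\jmath(r)\in S^L\mathcal R_l$ whenever $r$ vanishes on $Q_L$. Since $g\in[f]$, it follows that $\jmath(g)$ lies in the closure of $\jmath(f)\mathcal R_l+S^L\mathcal R_l$ for every $L$.

Let $\Lambda:\mathcal R_l\to H^\infty$ be an $H^\infty$-linear map that vanishes on $\jmath(f)\mathcal R_l$. It is continuous, so
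\[
\Lambda\jmath(g)\in\bigcap_LS^LH^\infty=\{0\}.
\]
Let $\mathcal K$ be the field of fractions of $H^\infty$. After clearing denominators, every $\mathcal K$-linear functional on $\mathcal K\otimes\mathcal R_l$ that vanishes on the multiples of $\jmath(f)$ becomes such a map $\Lambda$. By linear algebra, $\jmath(g)$ is a multiple of $\jmath(f)$ in $\mathcal K\otimes\mathcal R_l$.

Choose $\zeta\in\D$ outside the countable set of zeros of the denominators that occur for $l=1,2,\dots$. Put $z=\phi(\zeta)\in Y$, and let $\mathfrak m$ be the maximal ideal of $\mathcal O_z$. Then $\hat g\in\hat f\mathcal O_z+\mathfrak m^l$ for all $l$. By Krull's intersection theorem, $\hat g\in\hat f\mathcal O_z$. This proves (ii).
\end{proof}

Since $[f]\cap\mathcal L_p$ is dense in $[f]$, the theorem describes $[f]$ completely.

\begin{corollary}
Let $f,g\in\mathcal L_p$ be nonzero.
\begin{itemize}
\item[(i)] $[f]=[g]$ if and only if $K_f=K_g$ and the sets $Z_f$, $Z_g$ have the same essential components with the same multiplicities.
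\item[(ii)] If $Z_f$ has no essential component, then $[f]=\{h\in L_{p,\mathrm{loc}}:\supp h\subset K_f\}$.
\end{itemize}
\end{corollary}

\subsection{Arbitrary invariant subspaces}

Fix $L>0$. Let $\phi:\D\to\Omega$ be holomorphic, and let $S$ be a nonconstant inner function dividing all $e^{-L\phi_j}$. Put
\[
E(\phi,S)=\{h\in L_p(Q_L):\ S\text{ divides }\hat h\circ\phi\}.
\]
By \eqref{tail}, the restriction of $f\in\mathcal L_p$ to $Q_L$ belongs to $E(\phi,S)$ if and only if $S$ divides $\hat f\circ\phi$. In particular, $E(\phi,S)\in\Lat\J$. This subspace is proper, because its elements satisfy $|\hat h\circ\phi|\le\|h\|_1|S|$, which fails for an approximate identity. For $n=1$ this is the correspondence used by Sarason \cite{Sa}.

For $E\in\Lat\J$, let $\widetilde E$ be the intersection of all subspaces $E(\phi,S)$ that contain $E$. An empty intersection is understood to be $L_p(Q_L)$. The next result is modelled on the Brian\c con--Skoda theorem \cite{BSk}.

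\begin{theorem}\label{null}
Let $E\subset L_p(Q_L)$ belong to $\Lat\J$. Then the convolution power $g^{*(n+1)}$ belongs to $E$ for every $g\in\widetilde E$. In particular, every proper invariant subspace is contained in some $E(\phi,S)$.
\end{theorem}
\begin{proof}
Choose a sequence $\{f_k\}$ that spans $E$, with $\|f_k\|_1\le1$, and assume that $\|g\|_1\le1$. Then $(D_L)$ holds for $G_k=\hat f_k$ and $h=\hat g$.

Given $\delta$, choose $\chi$ and $\eps>0$ such that \eqref{cut} holds with $\theta=-2\eps L\rho$. Apply Lemma \ref{appr} with $\nu=n+1$. Since $\psi_N\ge-L\rho$, we obtain $H$ with
\[
\|H-\hat g^{\,n+1}\|_{\mathcal A}<2\delta,\qquad\int_\Omega|H|^2e^{-2(n+1+\eps)\psi_N}d\mu<\infty .
\]
The norm of the vector $(\hat f_1,\dots,\hat f_N,e^{-Lz_1},\dots,e^{-Lz_n})$ is at least $e^{\psi_N}$. By (S), $H$ is a combination of its entries with coefficients in $\mathcal A$. Lemma \ref{inv} gives $g^{*(n+1)}\in E$.

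If no $E(\phi,S)$ contains $E$, take $g=e_1$. Then $E$ contains the cyclic vector $e_{n+1}$.
\end{proof}

\begin{corollary}\label{family}
Let $\mathcal F\subset\mathcal L_p$. The restrictions of the functions in $\mathcal F$ span a cyclic subspace for $\J$ in $L_p(Q_L)$ if and only if, for every holomorphic $\phi:\D\to\Omega$, the functions
\[
e^{-\phi_1},\dots,e^{-\phi_n},\qquad\hat f\circ\phi\quad(f\in\mathcal F)
\]
have no nonconstant common inner divisor. In particular, this property does not depend on $L$.
\end{corollary}
\begin{proof}
Theorem \ref{null} gives the criterion with $e^{-L\phi_j}$ in place of $e^{-\phi_j}$. The two versions are equivalent, because a common inner divisor is singular and can be replaced by a small positive power of itself.
\end{proof}

\begin{remark}\label{limit}
In general $\widetilde E\ne E$. Let $n=2$ and $L=2$, and let $E$ consist of the functions vanishing on $[0,1]^2$. If $E\subset E(\phi,S)$, then $|e^{-\phi_j}|\le|S|$ for $j=1,2$. Hence $\widetilde E$ contains every function supported in $\{t_1+t_2\ge1\}$.
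\end{remark}

\subsection{Cyclic vectors}

\begin{theorem}\label{cyclic}
Let $f\in\mathcal L_p$, $L>0$, and $1/p+1/p'=1$. The following are equivalent:
\begin{itemize}
\item[(i)] $f|_{Q_L}$ is cyclic for $\J$ in $L_p(Q_L)$;
\item[(ii)] if $r\in L_{p'}(Q_L)$ and $f*r=0$ on $Q_L$, then $r=0$;
\item[(iii)] $0\in\supp f$, and $Z_f$ has no essential component.
\end{itemize}
For $n=2$, the last requirement means that $\min(\re z_1,\re z_2)$ is a Green potential on the normalization of each component of $Z_f$.
\end{theorem}
\begin{proof}
Let $\ell=(L,\dots,L)$. The functional $h\mapsto\int_{Q_L}h(t)r(\ell-t)\,dt$ annihilates $f*L_1(Q_L)$ if and only if $f*r=0$ on $Q_L$. So (i) and (ii) are equivalent.

If (i) holds, then clearly $0\in\supp f$. By Corollary \ref{family}, $Z_f$ contains no singular disc.

If (iii) holds, then $K_f=\R_+^n$. By Theorem \ref{main}, $[f]$ contains $\mathcal L_p$, and (i) follows. The last statement is Proposition \ref{curves}.
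\end{proof}

Combining this theorem with Lemma \ref{dir}, we obtain an analogue of Holmgren's uniqueness theorem for convolution equations.

\begin{corollary}\label{holm}
Let $f\in\mathcal L_p$ and $0\in\supp f$. Suppose that $Z_f$ contains no sequence $z^{(l)}$ with $|z_1^{(l)}|\to\infty$ and $z^{(l)}/z_1^{(l)}\to a\in(0,\infty)^n$. Then $f$ is cyclic.
\end{corollary}

For smooth functions that are not flat at the origin, this condition is also necessary. The domain $U$ in the proof below is borrowed from H\"ormander's construction of null solutions of the characteristic Cauchy problem \cite[Section 8.6]{Ho2}.

\begin{theorem}\label{smooth}
Suppose that $f\in L_p(Q_1)$ coincides near the origin with the restriction of a $C^\infty$ function that has finite order $d$ at $0$. Put
\[
P(a)=\sum_{|\beta|=d}\partial^\beta f(0)\,a^\beta .
\]
Then $f$ is cyclic for $\J$ if and only if $P$ has no zeros in $(0,\infty)^n$.
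\end{theorem}
\begin{proof}
Cyclicity does not depend on $L$. So we may assume that $f$ is the restriction to $\R_+^n$ of a function in $C_c^\infty(\R^n)$. Write $1/z=(1/z_1,\dots,1/z_n)$. Integrating by parts $d+2$ times in each variable, we get
\begin{equation}\label{asym}
z_1\cdots z_n\hat f(z)=P(1/z)+O\bigl(\max_j|z_j|^{-d-1}\bigr),\qquad z\in\Omega,\quad\min_j|z_j|\ge1 .
\end{equation}
If $P$ has no zeros in $(0,\infty)^n$, then \eqref{asym} shows that Corollary \ref{holm} applies.

Now let $P(1/a)=0$ with $a\in(0,\infty)^n$. Choose $b$ with $|b_j|<a_j$ such that the function $P_0(w)=P(1/(a+wb))$ is not identically zero. It has a zero of some order $l\ge1$ at $w=0$. Put $\kappa=1-1/(2l)$ and
\[
k(s)=\re\Bigl(s-\frac{s^\kappa}{\cos(\pi\kappa/2)}\Bigr)-C_2,\qquad\re s>0 .
\]
Let $U$ be the component of $\{k>0\}$ that contains all large positive $s$. In $U$ we have $\re s>|s|^\kappa+C_2$, and $k=0$ on $\partial U$.

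Consider the points $z=s(a+wb)$ with $s\in U$ and $|w|\le C_1|s|^{-1/l}$. If $C_2$ is large enough in terms of $C_1$, then $\re z_j\ge a_j\re s/2$ and $|w|\le1/2$. By \eqref{asym},
\[
|s^dz_1\cdots z_n\hat f(z)-P_0(w)|\le C_0/|s|,
\]
where $C_0$ does not depend on $C_1$. Choose first $C_1$ and then $C_2$ large. By Rouch\'e's theorem, for each $s\in U$ the function $\hat f(s(a+wb))$ has exactly $l$ zeros in the disc $|w|<C_1|s|^{-1/l}$, and none on its boundary.

These zeros form an analytic curve whose projection to $U$ is proper. Let $Y$ be the normalization of one of its irreducible components. The map $\Phi=s(a+wb)$ and the function $k(s)$ satisfy Lemma \ref{surf}(ii) on $Y$. Hence $Z_f$ contains a singular disc, and $f$ is not cyclic.
\end{proof}

\begin{example}
Let $n=2$. For the functions $t_1-t_2$, $t_1-it_2$ and $(t_1-t_2)^2$, the polynomial $P$ equals $a_1-a_2$, $a_1-ia_2$ and $2(a_1^2-a_1a_2+a_2^2)$, respectively. So the first function is not cyclic, and the other two are.
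\end{example}

\begin{example}
Positivity does not restore \eqref{eps}. The function
\[
\gamma_c(t)=\frac{c}{2\sqrt\pi}\,t^{-3/2}e^{-c^2/(4t)},\qquad c>0,
\]
has the Laplace transform $e^{-c\sqrt z}$. Put
\[
f(t_1,t_2)=\gamma_1(t_1)\gamma_2(t_2)+\gamma_2(t_1)\gamma_1(t_2).
\]
This function is smooth and is positive in the open quadrant. Each summand is cyclic, since its transform has no zeros. However, $\hat f$ vanishes where $\sqrt{z_2}=\sqrt{z_1}+i\pi$, that is, at the points
\[
\Phi(s)=(s,\ s+2\pi i\sqrt s-\pi^2).
\]
Let $k(s)=\re(s-2\sqrt2\,\pi\sqrt s)-\pi^2$ for $\re s>0$. Then $k\le\rho\circ\Phi$, and Lemma \ref{surf}(ii) applies on a component of $\{k>0\}$. Thus $f$ is not cyclic.
\end{example}

\subsection{Cyclic subspaces of direct sums}

Let $s_{ij}>0$ for $1\le i\le N$ and $1\le j\le n$. Consider the tuple
\[
\mathbf A=(A_1,\dots,A_n),\qquad A_j=\bigoplus_{i=1}^Ns_{ij}^{-\alpha_j}J_j^{\alpha_j},
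\]
on $\bigoplus_{i=1}^NL_p(Q_1)$. For $n=1$ the next theorem is Malamud's criterion \cite{Ma}; see also \cite[Section 2]{DM}.

\begin{theorem}\label{sums}
Let $f_l=f_{l1}\oplus\dots\oplus f_{lN}$ for $1\le l\le M$, and form the $M\times N$ matrix
\[
F(t)=\bigl(f_{li}(s_{i1}t_1,\dots,s_{in}t_n)\bigr)_{l,i}.
\]
The vectors $f_1,\dots,f_M$ span a cyclic subspace for $\mathbf A$ if and only if
\begin{itemize}
\item[(i)] $M\ge N$;
\item[(ii)] the $*$-minors of $F$ of order $N$ satisfy the condition of Corollary \ref{family}.
\end{itemize}
For $M=N$ this means that the $*$-determinant $\Delta$ of $F$ satisfies the $\eps$-condition $0\in\supp\Delta$ and that $Z_\Delta$ has no essential component.
\end{theorem}
\begin{proof}
The dilations used to define $F$ transform $\mathbf A$ into $\bigoplus_i\J$ on $\bigoplus_iL_p(B_i)$, where $B_i=\prod_j[0,1/s_{ij}]$. They transform the vectors $f_l$ into the rows $F_l$ of $F$. As in Lemma \ref{conv}, the invariant subspace generated by the rows is the closure of the set of sums $\sum_lr_l*F_l$ with $r_l\in L_1$.

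\emph{Sufficiency.} Work on a cube $Q_L$ that contains all $B_i$. By Cramer's rule, the generated subspace contains every vector that has a $*$-minor of order $N$ in one position and zeros elsewhere. By Corollary \ref{family}, it is the whole space. Now restrict the $i$-th coordinate to $B_i$.

\emph{Necessity.} Restrict to a cube $Q_L$ contained in all $B_i$. There are $N\times M$ matrices $X_k$ with entries in $L_1(Q_L)$ such that $X_k*F\to\operatorname{diag}(e_1,\dots,e_1)$ in $L_p$. The $*$-determinants of $X_k*F$ tend to the cyclic vector $e_N$. By the Cauchy--Binet formula, they vanish if $M<N$, and otherwise they lie in the invariant subspace generated by the $*$-minors of order $N$. This gives (i) and (ii).

The last statement follows from Theorem \ref{cyclic}.
\end{proof}

\end{document}
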